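# Counting reduced words of a permutation is #P-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that counting the reduced words of a permutation is #P-complete, answering a question of Monical, Pankow and Yong. Two descents already suffice. On the permutations avoiding a fixed pattern π, the problem is solvable in polynomial time if π is contained in 321 or 2143, and is #P-complete otherwise. We also prove that counting reduced pipe dreams is #P-complete and that Schubert polynomials are VNP-complete, in both cases already for two descents.

## 1. Introduction

Let $r(w)$ be the number of reduced words of $w\in S_n$, let $\ell(w)$ be its length, and let $\mathfrak S_w$ be its Schubert polynomial. Permutations are given in one-line notation. #P-completeness refers to polynomial-time Turing reductions.

### Previous results

The number $r(w)$ is computable in polynomial time in two classical cases. It is given by the hook-length formula if $w$ avoids 2143 [St], and it counts standard tableaux of an explicit skew shape if $w$ avoids 321 [BJS].

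Samuel [Sa] proved that counting reduced words is #P-complete for general Coxeter groups, which leaves the symmetric group open. Dittmer and Pak [DP] proved that counting the *elements* of a weak order interval in $S_n$ is #P-complete; $r(w)$ counts its maximal chains. Monical, Pankow and Yong [MPY, §1.2] showed that the transition algorithm for $r(w)$ takes exponential time on average. They asked whether $r(w)$ is #P-hard, and whether it can be computed in time $n^{O(1)}$.

Mukhopadhyay and Qiao [MQ] showed that Schubert polynomials lie in VNP and that evaluating them at nonnegative integers is in #P. They left open whether these polynomials have polynomial-size circuits. Algorithms for $\mathfrak S_w(1,\dots,1)$, the number of reduced pipe dreams, are studied in [APP].

The known hardness results for these polynomials concern individual coefficients. Littlewood–Richardson coefficients are #P-hard in binary [N]. Schubert structure constants were very recently shown to be #P-hard [SS], and that paper reports a proof by Panova of the hardness of Littlewood–Richardson coefficients in unary. Hardness of coefficients does not by itself give hardness of evaluation: Schur polynomials have hard coefficients and are determinants.

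### New results

**Theorem 1.** Computing $r(w)$ is #P-complete. It remains so on each of the following classes:

- (a) separable permutations that avoid 123;
- (b) permutations that avoid 231;
- (c) permutations that avoid 1432;
- (d) permutations with two descents.

**Theorem 2.** Fix a permutation π. On π-avoiding permutations, $r(w)$ is computable in polynomial time if π is a pattern of 321 or of 2143. For every other π it is #P-complete.

**Theorem 3.** Computing $\mathfrak S_w(1,\dots,1)$ is #P-complete. It remains so for permutations with two descents, and for 231-avoiding permutations.

**Theorem 4.** There are explicit permutations $w_n$ of size $n^{O(1)}$, each with two descents, such that $(\mathfrak S_{w_n})$ is VNP-complete under c-reductions over every field of characteristic zero. Hence, over such a field, Schubert polynomials have polynomial-size arithmetic circuits only if VP = VNP.

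The bound of two descents is sharp. With one descent, $\mathfrak S_w$ is a Schur polynomial and all three problems are easy.

### Method

Hatam, Johnson, Liu and Macaulay [HJLM] record a Jacobi–Trudi-type determinant by the endpoints of its lattice paths. Their key idea is that direct sums, skew sums and "lowering" divided differences act by simple moves of these endpoints. They use it to show that many Schubert polynomials are single determinants.

We use the same three operations on stable Schubert polynomials to obtain lower bounds. Direct sums create a superposition of exponentially many endpoint sets. Skew sums add endpoints at positions we choose, and these suppress the unwanted terms. Lowering removes the extra descents.

Working modulo primes in counting reductions goes back to [V1, BW, DP]. Interpolating to a parameter value with no combinatorial meaning is also a known device; see [ASS]. Section 6 uses ideas from [C+] and [BJ].

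## 2. Endpoint calculus

For $u\in S_m$ and $v\in S_M$, the direct and skew sums are
$$u\oplus v=(u_1,\dots,u_m,v_1+m,\dots,v_M+m),\qquad u\ominus v=(u_1+M,\dots,u_m+M,v_1,\dots,v_M).$$
A permutation is *separable* if it is built from $1\in S_1$ by these operations. The identity of $S_m$ is $1_m$. A partition is *strict* if its nonzero parts are distinct. For symmetric functions we follow [M2].

The Stanley symmetric function of $w$ is
$$F_w=\lim_{m\to\infty}\mathfrak S_{1_m\oplus w}=\sum_\lambda a_{w\lambda}s_\lambda .$$
We use the following standard facts [St, BJS, M1].

**(F1)** The coefficient of $x_1\cdots x_{\ell(w)}$ in $F_w$ is $r(w)$. We have $F_{u\oplus v}=F_uF_v$ and $F_w(x_1,\dots,x_N)=\mathfrak S_{1_N\oplus w}(x_1,\dots,x_N,0,0,\dots)$. If $w\in S_N$ and $a_{w\lambda}\ne0$, then λ fits in an $N\times N$ square.

**(F2)** If $w$ avoids 2143, then $F_w=s_\lambda$, where λ is the sorted Lehmer code of $w$. In particular, for each nonempty λ there is a permutation $g_\lambda$ of size at most $|\lambda|+1$, with one descent, such that $F_{g_\lambda}=s_\lambda$.

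**(F3)** For an interval $I=[i,j]$, let $\omega_I$ be the permutation reversing $I$, and put
$$\Pi_I f=\partial_{\omega_I}\big(x_i^{j-i}x_{i+1}^{j-i-1}\cdots x_{j-1}\,f\big).$$
This operator sends $x_I^\lambda$ to $s_\lambda(x_I)$. It commutes with multiplication by polynomials symmetric in $x_I$, and $\Pi_J\Pi_I=\Pi_J$ for $I\subseteq J$. For $w\in S_N$ we have $F_w(x_1,\dots,x_N)=\Pi_{[1,N]}\mathfrak S_w$.

**(F4)** For $u\in S_m$ and $v\in S_M$ (see [HJLM, Prop. 2.4]),
$$\mathfrak S_{u\ominus v}=\mathfrak S_u\cdot(x_1\cdots x_m)^M\cdot\mathfrak S_v(x_{m+1},x_{m+2},\dots).$$

If λ has at most $N$ rows, its *endpoint set* is $X_N(\lambda)=\{\lambda_i+N-i:1\le i\le N\}$. These are the endpoints of the lattice paths for the Jacobi–Trudi determinant of $s_\lambda$. For a finite set $X$ of nonnegative integers, put
$$\varepsilon(X)=\prod_{a,b\in X,\ a>b}(a-b)\Big/\prod_{a\in X}a!\,.$$
By the hook-length formula, λ has $|\lambda|!\,\varepsilon(X_N(\lambda))$ standard tableaux. So, whenever all shapes in $F_w$ have at most $N$ rows,
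$$\frac{r(w)}{\ell(w)!}=\sum_\lambda a_{w\lambda}\,\varepsilon(X_N(\lambda)).\tag{1}$$

**Lemma 5 (skew sums concatenate endpoint sets).** For $u\in S_m$ and $v\in S_M$,
$$F_{u\ominus v}=\sum_{\lambda,\rho}a_{u\lambda}a_{v\rho}\,s_{(\lambda_1+M,\dots,\lambda_m+M,\rho)} .$$
The shape indexed by $(\lambda,\rho)$, taken with $m+M$ rows, has endpoint set $(X_m(\lambda)+2M)\cup X_M(\rho)$.

*Proof.* Let $N\ge m+M$, $I=[1,m]$ and $J=[m+1,N]$. By (F3) and (F4),
$$\Pi_I\Pi_J\mathfrak S_{u\ominus v}=(x_1\cdots x_m)^MF_u(x_I)F_v(x_J)=\Pi_I\Pi_J\sum_{\lambda,\rho}a_{u\lambda}a_{v\rho}\,x^{(\lambda_1+M,\dots,\lambda_m+M,\rho)}.$$
The exponents are partitions by (F1). Apply $\Pi_{[1,N]}$ to both sides. The statement about endpoints follows from the definition. ∎

**Lemma 6 (adding endpoints, and lowering).** Let $u\in S_M$ be a nonidentity permutation, and let $\mu_1>\dots>\mu_k\ge M$. In time polynomial in $\mu_1$ one can construct permutations $\mathrm{Pre}(\mu,u)$ and $\mathrm{Low}(\mu,u)$ such that:

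1. both have Stanley symmetric function $\sum_\lambda a_{u\lambda}s_{(\mu,\lambda)}$;
2. $\mathrm{Pre}(\mu,u)$ avoids 231 if $u$ does, and avoids 1432 if $u$ does;
3. $\mathrm{Low}(\mu,u)$ has the same number of descents as $u$.

*Proof.* Let $\mathrm{Pre}(\mu,u)\in S_{\mu_1+1}$ consist of $\mu_1+1,\dots,\mu_k+1$, then $u_1,\dots,u_M$, then the remaining values in increasing order. It arises from $u$ by $k$ operations of the form $v\mapsto 1\ominus(v\oplus1_t)$. These operations preserve avoidance of any pattern whose largest letter is neither first nor last, which proves statement 2. Lemma 5 gives statement 1 for Pre. By (F4),
$$\mathfrak S_{\mathrm{Pre}(\mu,u)}=x^\mu f,\qquad f=\mathfrak S_u(x_{k+1},x_{k+2},\dots).$$

Let $d$ be the first descent of $u$. Put $K=k+d$, $b_i=\mu_i+K-i$ for $i\le k$, and $w=\mathrm{Pre}(b,u)$. Define $\mathrm{Low}(\mu,u)$ by sorting the first $K$ entries of $w$:
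$$\mathrm{Low}(\mu,u)=(u_1,\dots,u_d,\ b_k+1,\dots,b_1+1,\ u_{d+1},\dots,u_M,\ \text{the rest in increasing order}).$$
This is a lowering in the sense of [HJLM, §4.2], and statement 3 is visible from the formula.

Let $\omega=\omega_{[1,K]}$, $\omega'=\omega_{[k+1,K]}$ and $\sigma=\omega\omega'$. Then $\partial_\omega=\partial_\sigma\partial_{\omega'}$ and $\mathrm{Low}(\mu,u)=w\sigma^{-1}$. The sorting removes $\binom K2-\binom d2=\ell(\sigma)$ inversions, so $\mathfrak S_{\mathrm{Low}(\mu,u)}=\partial_\sigma(x^bf)$. Since $f$ is symmetric in $x_{k+1},\dots,x_K$,
$$\Pi_{[1,K]}(x^\mu f)=\partial_\sigma\partial_{\omega'}\big(x^b\,x_{k+1}^{d-1}\cdots x_{K-1}\,f\big)=\partial_\sigma(x^bf).$$
Applying $\Pi_{[1,N]}$ for large $N$ gives $F_{\mathrm{Pre}(\mu,u)}=F_{\mathrm{Low}(\mu,u)}$. ∎

For example, $\mathrm{Pre}((4),2143)=52143$ and $\mathrm{Low}((4),2143)=261435$. Both have Stanley symmetric function $s_{42}+s_{411}$.

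## 3. The permanent as a count of reduced words

**Proposition 7.** Let $A$ be an $n\times n$ matrix with entries in $\{0,1\}$, and let $p>2n+2$ be prime. In time polynomial in $p$ one can construct a separable 123-avoiding permutation $w$ and a nonzero rational number $W$ such that
$$\frac{r(w)}{\ell(w)!\,W}\equiv\operatorname{per}A\pmod p.$$
The congruence holds in $\mathbb Z_{(p)}$, the ring of rationals with denominator prime to $p$.

*Proof.* **Construction.** Put
$$z(j,c)=2jp+2c\qquad(0\le j\le n,\ 1\le c\le n),$$
so that $z(j,c)<p^2$. Distribute the integers $m=1,\dots,n^2(p-1)$ among the cells $(j,c)\in[n]^2$, giving $p-1$ of them to each cell. If $m$ belongs to $(j,c)$, define the odd number
$$\theta_m=z(jA_{jc},\,c)+p^2+2mp^3 .$$

Let $N=n^2p^4+n+1$. Partition $\{0,\dots,2N-1\}$ into intervals, and attach a permutation to each:

- to $[2jp,\,2jp+2n+3]$, for $j\in[n]$, attach $g=(n,\dots,2,1)\oplus21$;
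- to each $[\theta_m-1,\,\theta_m+2]$ attach $12$;
- cut the remainder into intervals $[2s,2s+1]$, and attach $1$ to each.

These intervals are disjoint and begin at even numbers. Each has twice as many elements as its permutation has letters. Let $w\in S_N$ be the skew sum of the attached permutations, from the highest interval to the lowest. Every summand is separable and avoids 123, so the same holds for $w$.

**The endpoint sets.** The permutations $1$ and $12$ have endpoint sets $\{0\}$ and $\{0,1\}$. By Pieri's rule, $F_g=s_{(n-1,\dots,1)}s_1$ is a sum of $n$ Schur functions. Their endpoint sets arise from $\{0,1,2,4,\dots,2n\}$ by replacing $2c$ with $2c+1$ for one $c\in[n]$.

Let $E=\{0,2,\dots,2N-2\}$. Obtain $X$ from $E$ by the replacements
$$2ip+2n+2\ \to\ 2ip+1\quad(i\in[n]),\qquad\qquad\theta_m+1\ \to\ \theta_m\quad(\text{all }m).$$
For $\mathbf c\in[n]^n$, obtain $X^{\mathbf c}$ from $X$ by increasing each of $z(1,c_1),\dots,z(n,c_n)$ by one. Lemma 5 and (1) give
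$$\frac{r(w)}{\ell(w)!}=\sum_{\mathbf c\in[n]^n}\varepsilon(X^{\mathbf c}).\tag2$$

Increasing a single element $z$ of $X$ by one multiplies ε by
$$y(z)=\frac1{z+1}\prod_{b\in X\setminus\{z\}}\frac{z+1-b}{z-b}.$$
If two elements at distance $d$ are both increased, their distance is unchanged. The product of their $y$'s, however, contains the factor $(d^2-1)/d^2$ for this pair. Therefore
$$\varepsilon(X^{\mathbf c})=\varepsilon(X)\prod_{j=1}^ny\big(z(j,c_j)\big)\prod_{i<j}\frac{d_{ij}^2}{d_{ij}^2-1},\qquad d_{ij}=z(i,c_i)-z(j,c_j).\tag3$$

**The weights.** Write $a\sim b$ if $a/b\in1+p\mathbb Z_{(p)}$. "Unit" means a unit of $\mathbb Z_{(p)}$. We claim that there are nonzero rationals $\beta_j$ and units $\eta_c$ such that
$$y\big(z(j,c)\big)\sim\beta_j\,\eta_c\,p^{2(p-1)(1-A_{jc})}\qquad(j,c\in[n]).\tag4$$
Fix $z=z(j,c)=2s$, where $s=jp+c$. We first compute $y(z)$ with $E$ in place of $X$, and then account for the replacements.

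*(i) The set $E$.* It gives $\gamma_s\gamma_{N-1-s}$, where $\gamma_t=\prod_{i=1}^t\frac{2i-1}{2i}$. For $0\le t\le n$, the number $\gamma_t$ is a unit and $\gamma_{qp+t}\sim\gamma_{qp}\gamma_t$. Since $N-1-s=(n^2p^3-j)p+(n-c)$,
$$\gamma_s\gamma_{N-1-s}\sim\big(\gamma_{jp}\,\gamma_{(n^2p^3-j)p}\big)\cdot\big(\gamma_c\,\gamma_{n-c}\big).$$
The first factor depends only on $j$. The second is a unit depending only on $c$.

*(ii) A replacement $2ip+2n+2\to2ip+1$.* It multiplies $y(z)$ by
$$\frac{z-2ip}{z-2ip-1}\cdot\frac{z-2ip-2n-2}{z-2ip-2n-1}\ \sim\ \frac{2c\,(2c-2n-2)}{(2c-1)(2c-2n-1)}.$$
The right side is a unit depending only on $c$.

*(iii) A replacement $\theta_m+1\to\theta_m$.* It multiplies $y(z)$ by
$$\frac{(z-\theta_m)^2-1}{(z-\theta_m)^2}.$$
Let $m$ belong to the cell $(j',c')$, and put $i=j'A_{j'c'}$. Then
$$z-\theta_m=2(c-c')+2(j-i)p-p^2-2mp^3 .$$
The numerator is $\sim4(c-c')^2-1$, which is a unit. Moreover
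$$z-\theta_m\sim\begin{cases}2(c-c')&\text{if }c\ne c',\\ 2(j-i)\,p&\text{if }c=c',\ j\ne i,\\ -p^2&\text{if }c=c',\ j=i.\end{cases}$$
These expressions are the same for all $p-1$ values of $m$ in the cell. By Fermat's little theorem, the cell therefore contributes $\sim p^{-2(p-1)e}$ in total, where $e=0,1,2$ in the three cases. The third case occurs exactly when $(j',c')=(j,c)$ and $A_{jc}=1$. So all cells together contribute $\sim p^{-2(p-1)(n+A_{jc})}$.

Multiplying (i), (ii) and (iii) proves (4).

**The surviving terms.** We have $d_{ij}\equiv2(c_i-c_j)\pmod p$. Thus $d_{ij}^2-1$ is always a unit, and $p$ divides $d_{ij}$ exactly when $c_i=c_j$. Consider
$$\prod_j\eta_{c_j}\prod_{i<j}\frac{d_{ij}^2}{d_{ij}^2-1}.$$
If $\mathbf c$ is not a permutation, this lies in $p\mathbb Z_{(p)}$. If $\mathbf c$ is a permutation, it is a unit, and by symmetry its residue does not depend on $\mathbf c$.

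Set $W=\varepsilon(X^{(1,2,\dots,n)})\,p^{-2(p-1)(n-\operatorname{tr}A)}$, which is computable in polynomial time. By (3) and (4), every $\varepsilon(X^{\mathbf c})/W$ lies in $\mathbb Z_{(p)}$. Its residue is 1 if $\mathbf c$ is a permutation with all $A_{jc_j}=1$, and is 0 otherwise. Now sum using (2). ∎

**Proof of Theorem 1(a).** Reduced words have polynomial length and are easy to recognize, so $r$ is in #P. The permanent of a 0/1 matrix is #P-hard [V1]. Apply Proposition 7 to the first $n$ primes above $2n+2$. These primes are polynomially bounded, and their product exceeds $n!$. The Chinese remainder theorem then recovers $\operatorname{per}A$. ∎

## 4. Two descents and the other classes

We first show that counts of reduced words determine each Schur coefficient of $F_u$.

**Proposition 8.** Given a nonidentity $u\in S_M$ and a partition κ, one can compute $a_{u\kappa}$ in polynomial time from $M^2+1$ values $r(\mathrm{Pre}(\mu,u))=r(\mathrm{Low}(\mu,u))$ with $\mu_1=O(M^3)$.

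*Proof.* We may assume that κ fits in the $M\times M$ square. Let $c_1>\dots>c_M$ be the elements of $\{0,\dots,2M-1\}\setminus X_M(\kappa)$. For an integer $T\ge2M$, put
$$b_i(T)=c_i+(M+1-i)T,\qquad\mu_i=b_i(T)-(2M-i)\qquad(1\le i\le M).$$
Then $\mu_1>\dots>\mu_M\ge M$. The shape $(\mu,\lambda)$, taken with $2M$ rows, has endpoint set $B\cup X_M(\lambda)$, where $B=\{b_1(T),\dots,b_M(T)\}$. For $w=\mathrm{Pre}(\mu,u)$, Lemma 6 and (1) give
$$\frac{r(w)}{\ell(w)!\,\varepsilon(B)}=\sum_\lambda a_{u\lambda}\,\varepsilon(X_M(\lambda))\prod_{i=1}^M\ \prod_{a\in X_M(\lambda)}\big(b_i(T)-a\big).$$

The right side is a polynomial in $T$ of degree at most $M^2$. Interpolate it from $T=2M,\dots,2M+M^2$, and evaluate at $T=0$. If $\lambda\ne\kappa$, then $X_M(\lambda)$ contains some $c_i$, so its term vanishes. The remaining term is $a_{u\kappa}$ times an explicit nonzero number. ∎

Next we need hard coefficients. Parts (c) and (d) of Theorem 1 could use Panova's unary hardness theorem, for which we claim no credit. Part (b) uses strict partitions, so we prove the required statement directly.

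**Proposition 9.** Let $G$ be a 3-regular bipartite graph on $2n$ vertices, with $\mathrm{pm}(G)$ perfect matchings, and let $p>16n+8$ be prime. In time polynomial in $p$ one can construct a partition γ and strict partitions α, ρ, σ, all of size polynomial in $p$, such that
$$\langle s_\gamma,\ s_\alpha s_\rho s_\sigma^{\,p}\rangle\equiv\mathrm{pm}(G)\pmod p .$$

*Proof.* Label the left vertices $1,\dots,n$ and the right vertices $n+1,\dots,2n$. Put $D=8n+4$.

Let $\rho^\circ$ be the partition containing each of $D+4v$ and $D-4v$ twice if $v$ is a left vertex, and once if $v$ is a right vertex. Define $\sigma^\circ$ in the same way with left and right exchanged. Obtain ρ and σ by replacing each repeated pair $(a,a)$ with $(a+1,a-1)$. Both are strict, and all their parts are less than $p$.

We need two facts about Kostka numbers. Both also hold for σ.

- *If ω has even entries and $K_{\rho\omega}\ne0$, then $\rho^\circ$ dominates the decreasing rearrangement of ω.* Indeed, the partial sums of $\rho^\circ$ are even, and those of ρ exceed them by at most 1.
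- *$K_{\rho\rho^\circ}=1$.* Whenever the $i$th partial sums of ρ and $\rho^\circ$ agree, the entries at most $i$ must fill the first $i$ rows. So the tableau splits into single rows and two-row pieces of shape $(a+1,a-1)$ and content $(a,a)$. Each piece has exactly one filling.

For a set $S$ of edges, define a vector $\omega(S)$ with two coordinates for each edge $e=\{i<j\}$. They are $(D+4j,D-4j)$ if $e\in S$, and $(D+4i,D-4i)$ otherwise. Let $\bar S$ be the complement of $S$. We claim that
$$K_{\rho,\omega(S)}\,K_{\sigma,\omega(\bar S)}=\begin{cases}1&\text{if $S$ is a perfect matching,}\\0&\text{otherwise.}\end{cases}\tag5$$

Together, $\omega(S)$ and $\omega(\bar S)$ contain each $D\pm4v$ three times. So do $\rho^\circ$ and $\sigma^\circ$. Hence, in the Euclidean norm,
$$\|\omega(S)\|^2+\|\omega(\bar S)\|^2=\|\rho^\circ\|^2+\|\sigma^\circ\|^2 .$$
The sum of squares is strictly increasing in dominance order. By the first fact, a nonzero product in (5) therefore forces $\omega(S)$ and $\omega(\bar S)$ to be rearrangements of $\rho^\circ$ and $\sigma^\circ$. This happens exactly when each right vertex meets one edge of $S$ and each left vertex meets two edges of $\bar S$, that is, when $S$ is a perfect matching. In that case the second fact makes the product 1. This proves (5).

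Put $C=(p+1)D$. For $e=\{i<j\}$, put $U_e=4(i+pj)$ and $V_e=4(j+pi)$, so that $V_e+1<U_e<C$. By Jacobi–Trudi,
$$h_{C+V_e}h_{C-V_e}-h_{C+U_e}h_{C-U_e}=s_{(C+U_e-1,\ C-V_e)/(U_e-V_e-1)} .$$
Place these two-row skew shapes corner to corner, each strictly northeast of the next. This gives a skew shape $\gamma/\alpha$. The partition α is strict, because each indentation $U_e-V_e-1$ is positive and less than the width of its piece.

The two coordinates of $\omega(S)+p\,\omega(\bar S)$ at $e$ are $C\pm V_e$ if $e\in S$, and $C\pm U_e$ otherwise. Expanding the product over all edges gives
$$s_{\gamma/\alpha}=\sum_S(-1)^{|\bar S|}\,h_{\omega(S)+p\,\omega(\bar S)} .$$
Since $\langle h_\omega,f\rangle$ is the coefficient of $x^\omega$ in $f$,
$$\langle s_\gamma,\ s_\alpha s_\rho s_\sigma^{\,p}\rangle=\sum_S(-1)^{|\bar S|}\,\big[x^{\omega(S)+p\,\omega(\bar S)}\big]\,s_\rho s_\sigma^{\,p}.$$

Modulo $p$ we have $s_\sigma^{\,p}\equiv s_\sigma(x_1^p,x_2^p,\dots)$. All exponents in $s_\rho$ and all entries of $\omega(S)$ lie in $[0,p)$. So the coefficient indexed by $S$ is congruent to the left side of (5). A perfect matching has $|\bar S|=2n$, so its sign is $+1$. ∎

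**Proof of Theorem 1(b)–(d).** Computing $\mathrm{pm}(G)$ for 3-regular bipartite graphs is #P-hard [DL]. Since $\mathrm{pm}(G)\le3^n$, it suffices to compute the inner product of Proposition 9 for the first $n$ primes above $16n+8$.

(b) For a strict partition λ with $k$ parts, let $d_\lambda$ consist of $\lambda_1+1,\dots,\lambda_k+1$, followed by the remaining values of $[\lambda_1+1]$ in increasing order. It has code λ and avoids 231 and 2143. Hence $F_{d_\lambda}=s_\lambda$.

Let $u$ be the direct sum of $d_\alpha$, $d_\rho$ and $p$ copies of $d_\sigma$. Then $u$ avoids 231, and the inner product equals $a_{u\gamma}$. Proposition 8 computes it from the permutations $\mathrm{Pre}(\mu,u)$, which avoid 231.

(c), (d) Place α, ρ and $p$ copies of σ corner to corner, so that $s_\alpha s_\rho s_\sigma^{\,p}=s_{\kappa/\tau}$. The inner product becomes
$$\langle s_\gamma s_\tau,s_\kappa\rangle=a_{u\kappa},\qquad u=g_\gamma\oplus g_\tau .$$
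This $u$ has two descents. It avoids 321, and hence 1432. Apply Proposition 8, using Pre for (c) and Low for (d). ∎

## 5. The dichotomy, and pipe dreams

**Proof of Theorem 2.** If π is a pattern of 2143, then every π-avoiding $w$ avoids 2143, and (F2) and the hook-length formula give $r(w)$. If π is a pattern of 321, then $F_w$ is an explicit skew Schur function [BJS], and Aitken's determinant gives $r(w)$.

By Theorem 1, the problem is hard on the permutations avoiding any one of
$$123,\quad231,\quad312,\quad1432,\quad3214,\quad4321 .$$
For 312 and 3214, use the symmetry $w\mapsto w_0ww_0$, which preserves $r$. For 4321, note that a permutation with two descents avoids it. So the problem is hard whenever π contains one of these six patterns.

Suppose that π avoids all six. Since it avoids 231 and 312, it is a direct sum of decreasing permutations. Since it avoids 123, there are at most two summands. If there is one, it has size at most 3, so π is a pattern of 321. If there are two, avoidance of 1432 and 3214 forces both to have size at most 2, so π is a pattern of 2143. ∎

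**Proof of Theorem 3.** The function counts reduced pipe dreams, so it is in #P. Let $\ell=\ell(w)$. Macdonald's identity [M1, (6.11)], applied to $1_m\oplus w$, reads
$$\mathfrak S_{1_m\oplus w}(1,\dots,1)=\frac1{\ell!}\sum_{(a_1,\dots,a_\ell)}(a_1+m)\cdots(a_\ell+m),$$
where the sum is over the reduced words of $w$. This is a polynomial in $m$ of degree ℓ with leading coefficient $r(w)/\ell!$. Its values at $m=0,\dots,\ell$ therefore determine $r(w)$. The map $w\mapsto1_m\oplus w$ preserves 231-avoidance and the number of descents. Now apply Theorem 1(b) and (d). ∎

*Remark.* By [HJLM, Theorem 4.2], $\mathfrak S_w$ is an explicit determinant when $w$ is separable and avoids 1324. This covers the class in Theorem 1(a). On that class, pipe dreams are thus easy to count, while reduced words are hard. Since 231-avoiding permutations are separable, Theorem 3 also shows that no efficiently computable formula covers all separable permutations, unless FP = #P.

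## 6. VNP-completeness

**Proof of Theorem 4.** Schubert polynomials are in VNP [MQ], and the permanent is VNP-complete [V2]. By the definition of c-reductions [Bü], it suffices to compute the $n\times n$ permanent by a polynomial-size circuit with oracle gates for $\mathfrak S_{w_n}$.

**Construction.** Let $\nu=(n,n-1,\dots,1)$ and $m_j=j(n+1)$. For $1\le i\le n$, put $\kappa_i=m_i+\dots+m_n$ and $\tau_i=\kappa_i-m_i$. Then $s_{\kappa/\tau}=h_{m_1}\cdots h_{m_n}$. Put $k=\kappa_1$, $R=2(k+2n)$, and
$$\alpha_i=(2n+1-i)R,\qquad\beta_i=(n+1-i)R\qquad(1\le i\le n).$$
Let $u=g_\alpha\oplus g_\beta$, of size $M$, and let $\mu_i=M+(k+1-i)R$ for $1\le i\le k$. Finally, set
$$v=\mathrm{Low}(\mu,u),\qquad\ell=\ell(v),\qquad w_n=1_\ell\oplus v.$$
Then $w_n$ has polynomial size and two descents. By Lemma 6,
$$F_v=\sum_\lambda c^\lambda_{\alpha\beta}\,s_{(\mu,\lambda)}=Q(h_1,\dots,h_\ell)$$
for a unique polynomial $Q$, of degree at most ℓ.

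The $h_i$ are algebraically independent, so we may substitute for them freely. We make three successive substitutions. As in [C+], widely separated parts make the relevant Jacobi–Trudi entries distinct variables.

**Step 1: deleting paths.** Each λ in the sum has at most $2n$ rows. Write $s_{(\mu,\lambda)}$ as a Jacobi–Trudi determinant of order $k+2n$. For $i\le k$, the indices in row $i$ differ from $\mu_i$ by less than $R/2$. The indices in the last $2n$ rows are at most $M+2n$. So the entries of the first $k$ rows are distinct variables, which do not depend on λ and do not occur in the other rows.

Pad κ with zeros to length $2n$. Specialize these variables to 0 and 1 so that the first $k$ rows become the unit vectors of the $k$ columns other than $k+j-\kappa_j$ for $1\le j\le2n$. The determinant becomes
$$\pm\det(h_{\lambda_i-\kappa_j-i+j})_{i,j\le 2n}=\pm s_{\lambda/\kappa},$$
with a sign independent of λ. Let $s_\kappa^\perp$ be the adjoint of multiplication by $s_\kappa$. Up to sign, $F_v$ has become
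$$s_\kappa^\perp(s_\alpha s_\beta)=\sum_{\rho,\sigma\subseteq\kappa}c^\kappa_{\rho\sigma}\,s_{\alpha/\rho}\,s_{\beta/\sigma}.\tag6$$

**Step 2: choosing the two determinants.** The variables $h_{\alpha_i-i-t}$ and $h_{\beta_i-i-t}$, for $i\in[n]$ and $-n\le t<k$, have distinct positive indices. Substitute simultaneously
$$h_{\alpha_i-i-t}\mapsto h_{t-\nu_i+i},\qquad h_{\beta_i-i-t}\mapsto\begin{cases}1&\text{if }t=\tau_i-i,\\0&\text{otherwise,}\end{cases}$$
where $h_0=1$ and $h_j=0$ for $j<0$. By the Jacobi–Trudi formula of order $n$, this sends $s_{\alpha/\rho}$ to $s_{\rho/\nu}$, and $s_{\beta/\sigma}$ to $\delta_{\sigma\tau}$. So (6) becomes
$$\sum_\rho c^\kappa_{\rho\tau}\,s_{\rho/\nu}=s_\nu^\perp(h_{m_1}\cdots h_{m_n})=\sum_{a\in\{0,\dots,n\}^n}K_{\nu a}\prod_{j=1}^nh_{m_j-a_j}.\tag7$$
The last equality follows from $h_m(x,x')=\sum_ah_a(x)h_{m-a}(x')$ and $\langle s_\nu,h_{a_1}\cdots h_{a_n}\rangle=K_{\nu a}$.

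**Step 3: the permanent.** The indices $m_j-a$, for $j\in[n]$ and $0\le a\le n$, are distinct and positive. Substitute $h_{m_j-a}\mapsto q^{a^2}y_{ja}$, with $y_{j0}=0$.

If $K_{\nu a}\ne0$, then $\sum a_j^2\le\sum\nu_j^2$. Equality holds exactly when $a$ is a rearrangement of ν, and then $K_{\nu a}=1$. So the coefficient of $q^{1^2+\dots+n^2}$ in the image of (7) is $\operatorname{per}(y_{ja})_{j,a\in[n]}$. Interpolation in $q$ extracts it from polynomially many evaluations of $Q$.

**Step 4: computing $Q$ from $\mathfrak S_{w_n}$.** We follow Bläser and Jindal [BJ]. Let $H(x)=(h_1(x),\dots,h_\ell(x))$ for $x=(x_1,\dots,x_\ell)$. By (F1),
$$\mathfrak S_{w_n}(x,0,0,\dots)=Q(H(x)).$$
The $h_i$ are related to the power sums by a triangular change of variables. So the Jacobian determinant of $H$ is a nonzero multiple of the Vandermonde determinant, and the Jacobian matrix $J$ at $\xi=(1,2,\dots,\ell)$ is invertible.

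Given variables $z=(z_1,\dots,z_\ell)$, define $x(t)=\xi+\xi^{(1)}t+\dots+\xi^{(\ell)}t^\ell$ by
$$H(x(t))\equiv H(\xi)+t\,(z-H(\xi))\pmod{t^{\ell+1}}.$$
The coefficient of $t^i$ on the left is $J\xi^{(i)}$ plus a polynomial in the earlier vectors. Since $H$ has polynomial-size circuits, truncated power series arithmetic computes the $\xi^{(i)}$ successively, by a polynomial-size circuit in $z$.

The polynomial $Q(H(x(t)))$ has degree at most $\ell^2$ in $t$, so $\ell^2+1$ oracle calls give all its coefficients. Modulo $t^{\ell+1}$ it agrees with $Q\big(H(\xi)+t(z-H(\xi))\big)$, which has degree at most ℓ in $t$. Hence the sum of its coefficients of $t^0,\dots,t^\ell$ is $Q(z)$. Together with Steps 1–3, this gives the required circuit. ∎

## References

- [APP] D. Anderson, G. Panova, L. Petrov, *Computation and sampling for Schubert specializations*, arXiv:2603.20104.
- [ASS] M. Arenas, M. A. Schild, B. Subercaseaux, *Hardness of counting orderings: taking gadget amplification to the limit*, arXiv:2606.29157.
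- [BJ] M. Bläser, G. Jindal, *On the complexity of symmetric polynomials*, ITCS 2019.
- [BJS] S. Billey, W. Jockusch, R. Stanley, *Some combinatorial properties of Schubert polynomials*, J. Algebraic Combin. 2 (1993).
- [Bü] P. Bürgisser, *Completeness and Reduction in Algebraic Complexity Theory*, Springer, 2000.
- [BW] G. Brightwell, P. Winkler, *Counting linear extensions*, Order 8 (1991).
- [C+] P. Chaugule, M. Kumar, N. Limaye, C. K. Mohapatra, A. She, S. Srinivasan, *Schur polynomials do not have small formulas if the determinant doesn't!*, arXiv:1911.12520.
- [DL] P. Dagum, M. Luby, *Approximating the permanent of graphs with large factors*, Theoret. Comput. Sci. 102 (1992).
- [DP] S. Dittmer, I. Pak, *Counting linear extensions of restricted posets*, arXiv:1802.06312.
- [HJLM] H. Hatam, J. Johnson, R. I. Liu, M. Macaulay, *Determinantal formulas for SEM expansions of Schubert polynomials*, arXiv preprint, April 2021.
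- [M1] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, 1991.
- [M2] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.
- [MPY] C. Monical, B. Pankow, A. Yong, *Reduced word enumeration, complexity, and randomization*, Electron. J. Combin. 29 (2022), P2.46; arXiv:1901.03247.
- [MQ] P. Mukhopadhyay, Y. Qiao, *Sparse multivariate polynomial interpolation in the basis of Schubert polynomials*, arXiv:1504.03856.
- [N] H. Narayanan, *On the complexity of computing Kostka numbers and Littlewood–Richardson coefficients*, J. Algebraic Combin. 24 (2006).
- [Sa] M. J. Samuel, *Word posets, complexity, and Coxeter groups*, arXiv:1101.4655.
- [SS] *A Schubert Sandwich: #P-Hardness and Conditional Completeness*, arXiv:2612.11453. Panova's preprint is reference 51 there.
- [St] R. Stanley, *On the number of reduced decompositions of elements of Coxeter groups*, European J. Combin. 5 (1984).
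- [V1] L. Valiant, *The complexity of computing the permanent*, Theoret. Comput. Sci. 8 (1979).
- [V2] L. Valiant, *Completeness classes in algebra*, STOC 1979.
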